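\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{corollary}[lemma]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{remark}[lemma]{Remark}
\newtheorem{example}[lemma]{Example}

\newcommand{\R}{{\mathbb R}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\one}{{\mathbf 1}}
\newcommand{\eps}{\varepsilon}

\title{Convex bodies that satisfy Flandrin's inequality}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Flandrin conjectured that the Wigner distribution of a unit vector has integral at most $1$ over every convex set. This holds for ellipses and fails for large squares. We determine the plane convex bodies for which it holds at all scales, up to the value of one constant. Exponential decay of the Fourier coefficients of the gauge function at one absolute rate is sufficient, and decay at another absolute rate is necessary after an affine change of coordinates. Thus the boundary of such a body is real analytic, but it need not be an ellipse: there is an infinite-dimensional family of examples.

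We also show that the curvature must be positive, and that all large $\ell^p$ balls with $p\ne2$ violate the inequality, in every dimension. At a single scale, we prove that the supremum of the areas of convex $N$-gons satisfying the inequality has order $N$.
\end{abstract}

\tableofcontents

\section{Introduction}\label{sect:intro}

The Wigner distribution of a unit vector $u\in L^2(\R)$ is a real function $W(u)$ on the phase plane. It has total integral $1$ and the marginals of a probability density, but it usually changes sign. Its integral over a region $K$ may therefore violate the classical bound
\begin{equation}\label{eq:Fl}
\int_K W(u)\le 1 .
\end{equation}

P.~Flandrin \cite{Fl} proved \eqref{eq:Fl} for discs, hence for ellipses, and conjectured it for all convex sets; see also \cite{BDW}. E.~Lieb and Y.~Ostrover \cite{LO} treated balls in higher dimensions. B.~Delourme, T.~Duyckaerts and N.~Lerner \cite{DDL} disproved the conjecture for large squares by a rigorous computation. A proof without numerics, based on the work of J.~Wood and A.~Bracken \cite{WB}, is given in Lerner's memoir \cite{Le}. It was shown recently in \cite{UB} that \eqref{eq:Fl} holds for all plane convex sets if $1$ is replaced by a larger absolute constant.

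These results do not tell for which convex bodies the conjecture is true. Bodies of small area satisfy \eqref{eq:Fl} trivially, so the natural question concerns all the dilates of a given body. As far as we know, ellipses were the only plane convex bodies known to satisfy \eqref{eq:Fl} at all scales. The case of $\ell^p$ balls is mentioned in \cite{DDL} and is among the open questions in \cite[Chapter 8]{Le}.

Our answer is given in terms of the gauge function $g(\theta)$ of $K$, the reciprocal of its radial function, and the condition
\begin{equation}\label{eq:decay}
|\hat g(k)|\le \hat g(0)\,e^{-c|k|}\qquad\text{for all } k\in\Z .
\end{equation}

Section \ref{sect:sets} contains the definitions and the formulas for Wigner distributions that we use.

In Section \ref{sect:nec} we obtain necessary conditions. By Theorem \ref{thm:nec}, a convex body that satisfies \eqref{eq:Fl} at all scales has an affine image that satisfies \eqref{eq:decay} with $c=1/320$. So the boundary is analytic, in a strip whose width does not depend on the body. Theorem \ref{thm:curv} adds that the curvature is positive. The same argument settles the case of large $\ell^p$ balls for all $p$ and in all dimensions.

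Section \ref{sect:suff} is devoted to the converse. Theorem \ref{thm:suff} states that \eqref{eq:decay}, with a large absolute constant $c$, implies \eqref{eq:Fl} for all dilates of $K$. The proof sweeps the exterior of $K$ by the real lines that pass through the complex points of its boundary.

The two values of $c$ are different, and we do not know an exact description of the bodies that lie between these two conditions.

In Section \ref{sect:poly} we fix the scale and consider polygons. We prove in Theorem \ref{thm:poly} that the supremum of the areas of convex $N$-gons satisfying \eqref{eq:Fl} lies between two constant multiples of $N$.

\section{Flandrin sets}\label{sect:sets}

\subsection{Definition and first properties}

We write $z=(x,\xi)=x+i\xi$ for a point of the plane, $D_r$ for the closed disc of radius $r$ about the origin, and $K^c$ for the complement of $K$. We set $n_\theta=(\cos\theta,\sin\theta)$ and $n_\theta^\perp=(-\sin\theta,\cos\theta)$. For Schwartz functions $u,v$, let
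$$
W(u,v)(x,\xi)=\frac1{2\pi}\int u(x+t/2)\,\overline{v(x-t/2)}\,e^{-it\xi}\,dt,\qquad W(u)=W(u,u).
$$
The following facts are standard, see \cite{Fo}. One has
$$
\int W(u,v)=\langle u,v\rangle,\qquad |W(u,v)|\le\frac{\|u\|\,\|v\|}{\pi},\qquad \int W(u)(x,\xi)\,d\xi=|u(x)|^2 .
$$
The set of Wigner distributions of unit vectors is invariant under affine maps with determinant $\pm1$. In particular, \emph{the integral of $W(u)$ over every line is non-negative.}

\begin{definition}
For a measurable set $K$, consider the Hermitian form
$$
P_K(u,v)=\int_{K^c}W(u,v),\qquad P_K(u)=P_K(u,u).
$$
We call $K$ a \emph{Flandrin set} if $P_K(u)\ge0$ for all Schwartz functions $u$. We say that $K$ is \emph{Flandrin at all scales} if $\lambda K$ is a Flandrin set for every $\lambda>0$.
\end{definition}

The first property is inequality \eqref{eq:Fl}. The second one is invariant under all invertible affine maps. The same definition applies in $\R^{2d}$, where Flandrin sets are preserved by affine symplectic maps.

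If $K$ is bounded, then $P_K(u,v)=\langle (I-T_K)u,v\rangle$. Here $T_K$, the Weyl quantization of $\one_K$, is the self-adjoint Hilbert--Schmidt operator with kernel
\begin{equation}\label{eq:kernel}
\frac1{2\pi}\int \one_K\Big(\frac{x+y}2,\xi\Big)\,e^{i(x-y)\xi}\,d\xi .
\end{equation}
Its norm is at most $\mathrm{area}(K)/\pi$, so every subset of $D_1$ is a Flandrin set.

Our obstructions come from the Cauchy--Schwarz inequality: for a Flandrin set,
\begin{equation}\label{eq:CS}
|P_K(u,v)|^2\le P_K(u)\,P_K(v).
\end{equation}

Let $K$ be a convex body with the origin in its interior. Its \emph{gauge} is the positive function $g$ for which $K=\{r n_\theta\mid 0\le r\le 1/g(\theta)\}$, and
$$
\hat g(k)=\frac1{2\pi}\int_0^{2\pi}g(\theta)e^{-ik\theta}\,d\theta .
$$
By John's theorem, every plane convex body has an affine image with $D_1\subset K\subset D_2$. We call this a \emph{normalized position}.

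\subsection{Coherent states and Hermite functions}

Let $e_j=(2^jj!\sqrt\pi)^{-1/2}H_j(x)e^{-x^2/2}$ be the Hermite functions. The coherent state at the point $(a,y)$ is $\phi_{(a,y)}(x)=e^{iyx}e_0(x-a)$. For a point $m$ and a vector $w=(0,\eta)$, one computes
\begin{equation}\label{eq:mid}
W(\phi_{m+w},\phi_{m-w})(z)=\frac1\pi\,e^{-|z-m|^2}e^{2i\eta x}.
\end{equation}

\begin{remark}
Formula \eqref{eq:mid} replaces a pair of points by their midpoint and the covector symplectically dual to their difference. This is the change of variables that identifies the outer billiard correspondence of $\partial K$ with its conormal bundle \cite[Proposition 2.2]{ACT}. Suppose that the midpoint is on $\partial K$ and one of the two points is deep inside $K$. Then \eqref{eq:CS} makes a Gaussian-localized Fourier transform of $\one_K$ exponentially small. Such decay is the usual test for analyticity \cite{Sj}, and it underlies Theorem \ref{thm:nec} and the upper bound in Theorem \ref{thm:poly}.
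\end{remark}

The generating function of the Hermite polynomials gives
$$
\sum_{j,l}W(e_j,e_l)(z)\frac{s^jt^l}{\sqrt{j!\,l!}}=\frac1\pi\exp\big(-|z|^2+\sqrt2\,(s\bar z+tz)-st\big),
$$
that is,
\begin{equation}\label{eq:Wjl}
W(e_j,e_l)(z)=\frac{e^{-|z|^2}}{\pi}\sum_{r=0}^{\min(j,l)}(-1)^r\sqrt{\binom jr\binom lr}\;\frac{(\sqrt2\,\bar z)^{j-r}}{\sqrt{(j-r)!}}\;\frac{(\sqrt2\,z)^{l-r}}{\sqrt{(l-r)!}} .
\end{equation}
In polar coordinates, this is a radial function times $e^{i(l-j)\theta}$.

\begin{lemma}\label{lm:herm}
For all $j,l$ and $z$, one has
$$
\pi|W(e_j,e_l)(z)|\le 2^{j+l}e^{-|z|^2/3}\qquad\text{and}\qquad \pi|W(e_j,e_l)(z)|\le 3^j2^{-l}e^{8|z|^2}.
$$
\end{lemma}

\begin{proof}
For $\alpha>0$, the exponential series gives $(\sqrt2|z|)^k/\sqrt{k!}\le\alpha^{k/2}e^{|z|^2/\alpha}$. Apply this to the last two factors in \eqref{eq:Wjl}, with parameters $\alpha$ and $\beta$. Inserting $\gamma^{r/2}\gamma^{-r/2}$ and using the Cauchy--Schwarz inequality, we get
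$$
\pi|W(e_j,e_l)(z)|\le e^{|z|^2(1/\alpha+1/\beta-1)}(\alpha+\gamma)^{j/2}(\beta+\gamma^{-1})^{l/2}.
$$
Now take $(\alpha,\beta,\gamma)=(3,3,1)$ and $(\alpha,\beta,\gamma)=(1,\tfrac18,8)$.
\end{proof}

\section{Necessary conditions}\label{sect:nec}

\subsection{Analyticity of the boundary}

Each Fourier coefficient of the gauge is an average, over all scales, of one matrix entry of the form $P_{\lambda K}$. This gives the following estimate.

\begin{proposition}\label{pr:coef}
Let $K$ be a convex body in normalized position, and let $k\ge1$. If $\lambda K$ is a Flandrin set whenever $\lambda^2\ge k/32$, then $|\hat g(k)|\le 7e^{-k/64}$.
\end{proposition}

\begin{proof}
Set
$$
I(t)=\int_{K^c}\bar z^{\,k}e^{-t|z|^2}\,dz,\qquad \Gamma=\Gamma\Big(\frac{k+3}2\Big),
$$
where $dz$ is the area element. By Fubini's theorem and polar coordinates,
\begin{equation}\label{eq:avg}
\frac1\Gamma\int_0^\infty t^{(k+1)/2}I(t)\,dt=\int_{K^c}\frac{\bar z^{\,k}}{|z|^{k+3}}\,dz=2\pi\hat g(k).
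\end{equation}
The duplication formula gives
$$
\Gamma^2\ge\Gamma\Big(\frac{k+2}2\Big)\Gamma\Big(\frac{k+3}2\Big)=2^{-k-1}\sqrt\pi\,(k+1)!\ge2^{-k}k!,
$$
and hence $\Gamma\ge(k/2e)^{k/2}$. We split the integral \eqref{eq:avg} at $t_0=k/32$.

The integral of $\bar z^{\,k}e^{-t|z|^2}$ over the whole plane vanishes, and $K\subset D_2$. Therefore $|I(t)|\le4\pi\,2^k$. The interval $[0,t_0]$ thus contributes to $|\hat g(k)|$ at most
$$
2\,(k/32)^{3/2}(e/4)^{k/2}\le e^{-k/64}.
$$

Now let $t=\lambda^2\ge t_0$. By \eqref{eq:Wjl},
$$
P_{\lambda K}(e_k,e_0)=\frac{2^{k/2}\,t^{k/2+1}}{\pi\sqrt{k!}}\,I(t).
$$
Since $D_\lambda\subset\lambda K\subset D_{2\lambda}$, we have $P_{\lambda K}(e_0)\le e^{-t}$ and $P_{\lambda K}(e_k)\le1+4t$. Inequality \eqref{eq:CS} yields
$$
\frac{t^{(k+1)/2}|I(t)|}{\Gamma}\le\pi t^{-1/2}|P_{\lambda K}(e_k,e_0)|\le\pi\sqrt{4+1/t}\;e^{-t/2}\le6\pi e^{-t/2}.
$$
So the interval $[t_0,\infty)$ contributes at most $6e^{-k/64}$.
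\end{proof}

\begin{theorem}\label{thm:nec}
Let $K$ be a plane convex body.
\begin{enumerate}
\item If $\lambda K$ is a Flandrin set for all sufficiently large $\lambda$, then $\partial K$ is a real analytic curve.
\item If $K$ is Flandrin at all scales then, in normalized position, its gauge satisfies \eqref{eq:decay} with $c=1/320$.
\end{enumerate}
\end{theorem}

\begin{proof}
Put $K$ in normalized position. In the first case, Proposition \ref{pr:coef} applies to all large $k$. Hence $g$ is analytic, and so is the regular curve $n_\theta/g(\theta)$.

In the second case, the proposition applies to all $k\ge1$. Let $\rho=|\hat g(k)|/\hat g(0)$. Since $\frac12\le g\le1$, we have $\rho\le14e^{-k/64}$. We also have $|\hat g(k)|\le\hat g(0)-\frac12\le\frac12\hat g(0)$, that is, $\rho\le\frac12$. Therefore $\rho^5\le\frac{14}{16}e^{-k/64}$, which implies the claim.
\end{proof}

\subsection{Flat points and $\ell^p$ balls}

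An analytic oval may still have points of zero curvature. To exclude them we magnify the body, and for this we need the following model sets.

\begin{lemma}\label{lm:model}
For $1\le p<\infty$, $p\neq2$, the set $E_p=\{\xi\ge|x|^p\}$ is not a Flandrin set.
\end{lemma}

\begin{proof}
Assume that it is. Fix $s>0$ and finitely many real numbers $x_j$, and let
$$
u_j(x)=\exp\Big(-\frac{(x-x_j-is/2)^2}{2\eps^2}\Big).
$$
With $m=(x_j+x_k)/2$ and $\Delta=x_j-x_k$, a Gaussian integration gives
$$
\eps^{-2}P_{E_p}(u_j,u_k)=\int\frac{e^{-(x-m)^2/\eps^2}}{\sqrt\pi\,\eps}\int_{-\infty}^{|x|^p}e^{-\eps^2\xi^2+(s-i\Delta)\xi}\,d\xi\,dx .
$$
Let $\eps\to0$. The region $|x-m|>s$ contributes at most $\sqrt\pi\,\eps^{-1}e^{s^2/4\eps^2}e^{-s^2/\eps^2}$, which tends to $0$. On the remaining region the inner integral converges uniformly. Hence the matrix with entries
$$
\frac{e^{(s-i\Delta)|m|^p}}{s-i\Delta}
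$$
is positive semi-definite.

Substitute $x_j=2(r/s)^{1/p}X_j$ with $r>0$, multiply by $s$, and let $s\to\infty$. We find that the matrix $\big(e^{r|X_j+X_k|^p}\big)$ is positive semi-definite for all $r>0$. As in \cite{Sch}, differentiating at $r=0$ shows that $\sum c_jc_k|X_j+X_k|^p\ge0$ for real $c_j$ with $\sum c_j=0$. Taking $0$ as one of the points, we conclude that
$$
\kappa(X,Y)=|X+Y|^p-|X|^p-|Y|^p
$$
is a positive semi-definite kernel.

The inequality $|\kappa(1,-1)|\le\kappa(1,1)$ reads $2\le2^p-2$, so $p\ge2$. Next, for $h>0$,
$$
\kappa(1,h)^2\le\kappa(1,1)\,\kappa(h,h)=(2^p-2)^2h^p .
$$
The left-hand side is asymptotic to $p^2h^2$ as $h\to0$, so $p\le2$. This is a contradiction.
\end{proof}

\begin{theorem}\label{thm:curv}
In each of the following cases there is $\lambda_0$ such that $T_{\lambda K}$ has an eigenvalue greater than $1$ for every $\lambda\ge\lambda_0$:
\begin{enumerate}
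\item $K$ is a plane convex body whose boundary is analytic and has a point of zero curvature;
\item $K=\{\|(x,\xi)\|_p\le1\}\subset\R^{2d}$, where $d\ge1$, $1\le p\le\infty$, and $p\ne2$.
\end{enumerate}
In particular, a plane convex body that is Flandrin at all scales has positive curvature.
\end{theorem}

\begin{proof}
Testing on tensor products shows that $E_q\times\R^{2d-2}$ is not a Flandrin set for $q\ne2$. We shall find affine symplectic images of $\lambda K$ whose indicator functions converge almost everywhere to that of such a set as $\lambda\to\infty$. By dominated convergence, $\lambda K$ is then not a Flandrin set for all large $\lambda$. Since $T_{\lambda K}$ is compact, this will prove the claim.

In the first case, choose affine coordinates in which $K$ is given near the flat point by $\xi\ge x^q(1+O(x))$, with $q\ge4$ even. The images of $K$ under $(x,\xi)\mapsto(\rho x,\rho^q\xi)$ converge to $E_q$ as $\rho\to\infty$. This map is a dilation by $\lambda=\rho^{(q+1)/2}$ followed by a symplectic map.

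In the second case, write a point as $(x_1,\xi_1,z')$. Let $1<p<\infty$. Near $(0,-1,0)$, the ball is given by
$$
p(1+\xi_1)\ge(|x_1|^p+\|z'\|_p^p)(1+o(1)).
$$
Apply the map $(x_1,\xi_1,z')\mapsto(\rho x_1,\,p\rho^p(1+\xi_1),\,\lambda z')$, where $\lambda^2=p\rho^{p+1}$. It multiplies the symplectic form by $\lambda^2$. Since $\rho/\lambda\to0$, the images converge to $E_p\times\R^{2d-2}$.

For $p=\infty$, dilate about the point $(-1,-1,0)$. The limit is a quadrant times $\R^{2d-2}$, and a quadrant is a rotated copy of $E_1$.

For $p=1$, dilate about a boundary point at which $x_1=0$ and all other coordinates are negative. The limit is $\{|x_1|\le\xi_1+\sum_{i\ge2}(x_i+\xi_i)\}$. The two linear functions in this inequality have Poisson bracket $\pm1$, so this set is a linear symplectic image of $E_1\times\R^{2d-2}$.

The last assertion follows from the first case and Theorem \ref{thm:nec}.
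\end{proof}

\section{Existence of non-elliptic examples}\label{sect:suff}

\subsection{Comparison with half-planes}

Let $q$ be the average of the indicator functions of the half-planes $\{z\cdot n_\theta>1\}$ over all $\theta$. Denoting by $\Lambda(s,\theta)$ the line $\{z\cdot n_\theta=s\}$, we have
\begin{equation}\label{eq:q}
\int qF=\frac1{2\pi}\int_0^{2\pi}\!\!\int_1^\infty\Big(\int_{\Lambda(s,\theta)}F\Big)\,ds\,d\theta .
\end{equation}
Set $Q_L(u)=\int q(z/L)\,W(u)(z)\,dz$. Since $q$ is radial, this form is diagonal in the Hermite basis:
$$
Q_L\Big(\sum c_je_j\Big)=\sum\mu_j(L)|c_j|^2,\qquad \mu_j(L)=\int_L^\infty e_j(x)^2\,dx .
$$

\begin{lemma}\label{lm:mu}
Let $L\ge1$. Then $\mu_j(L)\ge1/24$ for $j\ge2L^2$, and $\mu_j(L)\ge e^{-37L^2}$ for all $j$.
\end{lemma}

\begin{proof}
The even probability density $e_j^2$ has second moment $j+\frac12$ and fourth moment $\frac34(2j^2+2j+1)\le3(j+\frac12)^2$. By the Paley--Zygmund inequality, the set $\{x^2>\frac12(j+\frac12)\}$ has probability at least $1/12$. This proves the first claim.

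For the second claim we may assume $j<2L^2$. The zeros $x_i$ of $H_j$ satisfy $|x_i|\le\sqrt{2j+1}\le\sqrt5\,L$, see \cite{Sz}. For $x\ge5L$ we get $H_j(x)=\prod2(x-x_i)\ge x^j$, and so
$$
e_j(x)^2\ge\frac{(x^2/2)^j}{j!}\,\frac{e^{-x^2}}{\sqrt\pi}\ge\frac{e^{-x^2}}{\sqrt\pi}.
$$
It remains to integrate over $[5L,6L]$.
\end{proof}

Next we show that $T_K$ is small on Hermite functions of high order.

\begin{lemma}\label{lm:tail}
Let $K\subset D_\lambda$ be convex, $\lambda\ge1$, and $n\ge8\lambda^2$. Then
$$
\sum_{j\ge n}\|T_Ke_j\|^2\le\frac{14\lambda}{\sqrt n}.
$$
\end{lemma}

\begin{proof}
Let $L=\sqrt{n/2}\ge2\lambda$, and let $\Pi$ be the multiplication by $\one_{[L,\infty)}$. The vertical sections of $K$ are intervals. Hence the kernel \eqref{eq:kernel} is at most $1/(\pi|x-y|)$ in modulus, and it vanishes for $|x+y|>2\lambda$. On its support, $y\ge L$ implies $|x-y|\ge y$. Therefore
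$$
\|T_K\Pi\|_{HS}^2\le\int_L^\infty\frac{4\lambda}{\pi^2y^2}\,dy=\frac{4\lambda}{\pi^2L}.
$$
The same bound holds for all rotations of $K$. Rotating $K$ by $\theta$ conjugates $T_K$ by the unitary operator $e_j\mapsto e^{\pm ij\theta}e_j$. Averaging over $\theta$, we obtain
$$
\sum_j\mu_j(L)\,\|T_Ke_j\|^2\le\frac{4\lambda}{\pi^2L}.
$$
Now use $\mu_j(L)\ge1/24$ for $j\ge n$.
\end{proof}

These lemmas reduce \eqref{eq:Fl} to a finite-dimensional inequality. Let ${\cal H}(n)$ be the span of the functions $e_j$ with $j<n$.

\begin{proposition}\label{pr:crit}
There is an absolute constant $M$ with the following property. Let $\lambda\ge1$, and let $K\subset D_\lambda$ be convex. If $P_K(u)\ge\frac12Q_\lambda(u)$ for all $u\in{\cal H}(M\lambda^2)$, then $K$ is a Flandrin set.
\end{proposition}

\begin{proof}
Let $M\ge8$, and split the Hermite expansion of $u$ as $u_1+u_2+u_3$, according to the ranges
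$$
j<2\lambda^2,\qquad 2\lambda^2\le j<M\lambda^2,\qquad j\ge M\lambda^2 .
$$
Set $\delta=\frac12e^{-37\lambda^2}$. By the assumption and Lemma \ref{lm:mu},
$$
P_K(u_1+u_2)\ge\delta\|u_1\|^2+\tfrac1{48}\|u_2\|^2 .
$$
Lemma \ref{lm:tail} gives $\|T_Ku_3\|\le\frac1{20}\|u_3\|$ for large $M$. The second bound of Lemma \ref{lm:herm} gives $|\langle T_Ke_j,e_l\rangle|\le\lambda^2e^{8\lambda^2}3^j2^{-l}$. Summing over $j<2\lambda^2$ and $l\ge M\lambda^2$, we get
$$
|\langle T_Ku_1,u_3\rangle|\le\eta\,\|u_1\|\,\|u_3\|,\qquad \eta=3\lambda^2\big(9e^82^{-M}\big)^{\lambda^2}.
$$
If $M$ is large, then $\eta^2\le\delta/4$ for all $\lambda\ge1$. It follows that
\begin{align*}
P_K(u)&\ge\delta\|u_1\|^2+\tfrac1{48}\|u_2\|^2+\tfrac{19}{20}\|u_3\|^2-2\eta\|u_1\|\|u_3\|-\tfrac1{10}\|u_2\|\|u_3\|\\
&\ge\big(\tfrac{19}{20}-\tfrac14-\tfrac{48}{400}\big)\|u_3\|^2\ge0 .\qedhere
\end{align*}
\end{proof}

\subsection{Sweeping the exterior by lines}

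The integrals of $W(u)$ over lines are non-negative, so we wish to represent $\one_{K^c}$ as a positive superposition of lines. For a disc, this is done by Abel's integral.

\begin{example}\label{ex:disc}
The substitution $y=|z|\sin\theta$ shows that, for $|z|>r$,
$$
\int_{\{|z|\cos\theta>r\}}\frac{|z|\cos\theta}{\pi\sqrt{|z|^2\cos^2\theta-r^2}}\,d\theta=1 .
$$
Therefore
$$
\int_{D_r^c}F=\int_0^{2\pi}\!\!\int_r^\infty\frac{s}{\pi\sqrt{s^2-r^2}}\Big(\int_{\Lambda(s,\theta)}F\Big)\,ds\,d\theta .
$$
This recovers \eqref{eq:Fl} for discs. Comparing with \eqref{eq:q}, we also see that $\int_{D_r^c}F\ge\int qF$ if $r\le1$ and all line integrals of $F$ are non-negative.
\end{example}

For other analytic ovals, we shall obtain such a representation inside a large disc.

\begin{proposition}\label{pr:sweep}
For every $R>1$ there is $c(R)$ with the following property. Let a real $2\pi$-periodic function $g$ with $\hat g(0)=2$ satisfy \eqref{eq:decay} with $c=c(R)$. Then $g$ is the gauge of a convex body $K\subset D_1$, and
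$$
\int_{K^c}F\ge\int qF-\int_{|z|>R}|F|
$$
for every real Schwartz function $F$ whose integrals over all lines are non-negative.
\end{proposition}

\begin{proof}
Define $\sigma_0$ by $\frac12\sinh\sigma_0=R+1$, and let $S=[0,\sigma_0]\times(\R/2\pi\Z)$, with coordinates $(\sigma,\theta)$. As $c\to\infty$, the holomorphic extension of $g$ tends to $2$ uniformly on the strip $|{\rm Im}\,\tau|\le\sigma_0+1$. In particular, for large $c$ we have $g\ge1$ and $g+g''>0$ on the real axis. So $g$ is the gauge of a convex body $K\subset D_1$.

Continue the boundary of $K$ to the complex domain:
$$
\frac{(\cos\tau,\sin\tau)}{g(\tau)}=A(\sigma,\theta)+iB(\sigma,\theta),\qquad\tau=\theta+i\sigma,
$$
where $A,B:S\to\R^2$. Set $b=\det(A_\theta,B_\theta)$. As $c\to\infty$, the maps $A$ and $B$ converge, with all derivatives, to those of the circle:
$$
A^0=\tfrac12\cosh\sigma\;n_\theta,\qquad B^0=\tfrac12\sinh\sigma\;n_\theta^\perp,\qquad b^0=\tfrac18\sinh2\sigma .
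$$
We claim that the following hold when $c$ is large.

(a) \emph{For $\sigma>0$, one has $b>0$ and $B\ne0$.} Indeed, $b$ and $B\cdot n_\theta^\perp$ vanish for $\sigma=0$, and their $\sigma$-derivatives are close to $\frac14\cosh2\sigma$ and $\frac12\cosh\sigma$.

(b) \emph{For every real $t$, the curve $\theta\mapsto(A+tB)(\sigma_0,\theta)$ is simple and positively oriented, and it bounds a domain $\Omega_t\supset D_R$.} Indeed, after division by $\sqrt{1+t^2}$, this curve is $C^1$-close, uniformly in $t$, to a uniformly parameterized circle about the origin of radius at least $R+1$.

(c) \emph{The image of the measure $\frac{b}{\pi|B|}\,d\sigma\,d\theta$ under the map $(\sigma,\theta)\mapsto A+\R B$ dominates $\frac1{2\pi}\,ds\,d\varphi$ on the set of lines $\Lambda(s,\varphi)$ with $1\le s\le R$.} To see this, restrict to the compact annulus where $\frac12\cosh\sigma\ge\frac34$. For the circle, the map is the diffeomorphism $(s,\varphi)=(\frac12\cosh\sigma,\theta)$. Its image contains $\{\frac34\le s\le R+1\}$, and the image measure has density $\frac1\pi\coth\sigma\ge\frac1\pi$. The claim follows by $C^1$-closeness.

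Now consider the map $\Psi_t=A+tB:S\to\R^2$. The Cauchy--Riemann equations read $A_\sigma=-B_\theta$ and $B_\sigma=A_\theta$. Hence the Jacobian of $\Psi_t$ is
$$
\det(-B_\theta+tA_\theta,\;A_\theta+tB_\theta)=(1+t^2)\,b\ge0 .
$$
The map $\Psi_t$ takes the two boundary circles of $S$ to $\partial K$ and $\partial\Omega_t$, so its degree is $\one_{\Omega_t}-\one_K$. By the change of variables formula,
$$
(1+t^2)\int_SF(A+tB)\,b\,d\sigma\,d\theta=\int(\one_{\Omega_t}-\one_K)F .
$$
Integrate this identity against the probability measure $dt/(\pi(1+t^2))$. The identity also holds for $|F|$, which justifies Fubini's theorem. We obtain
\begin{equation}\label{eq:sweep}
\int_S\frac{b}{\pi|B|}\Big(\int_{A+\R B}F\Big)\,d\sigma\,d\theta=\int(\chi-\one_K)F,\qquad \chi=\int\frac{\one_{\Omega_t}\,dt}{\pi(1+t^2)} .
\end{equation}
Here $0\le\chi\le1$, and $\chi=1$ on $D_R$ by (b).

By (a), the integrand on the left of \eqref{eq:sweep} is non-negative. By (c) and \eqref{eq:q}, the left-hand side is at least $\int\big(q(z)-q(z/R)\big)F$. Therefore
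$$
\int_{K^c}F\ge\int qF+\int\big(1-\chi(z)-q(z/R)\big)F .
$$
The function in the last parentheses vanishes on $D_R$ and has modulus at most $1$. This completes the proof.
\end{proof}

\begin{remark}
For fixed $t$, the maps $\Psi_t$ and $\Psi_{-t}$ have the same Jacobian. This is a complex counterpart of the equality of the areas swept by the forward and backward tangents of a curve; see \cite{FT} for that equality and its Lagrangian version.
\end{remark}

We can now prove the converse of Theorem \ref{thm:nec}.

\begin{theorem}\label{thm:suff}
There is an absolute constant $c_0$ such that every real $2\pi$-periodic function $g$ with $\hat g(0)>0$ that satisfies \eqref{eq:decay} with $c=c_0$ is the gauge of a convex body that is Flandrin at all scales.
\end{theorem}

\begin{proof}
Let $M$ be the constant of Proposition \ref{pr:crit}. Choose $R$ so large that
$$
4^{M\lambda^2+1}e^{-R^2\lambda^2/3}\le\tfrac12e^{-37\lambda^2}\qquad\text{for all }\lambda\ge1,
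$$
and set $c_0=c(R)$. After a dilation we may assume that $\hat g(0)=2$, so that $K\subset D_1$. For $\lambda\le1$, the set $\lambda K$ lies in $D_1$ and is a Flandrin set.

Let $\lambda\ge1$ and $u=\sum c_je_j\in{\cal H}(M\lambda^2)$. The first bound of Lemma \ref{lm:herm} gives
$$
\pi|W(u)(z)|\le\Big(\sum2^j|c_j|\Big)^2e^{-|z|^2/3}\le\tfrac13\,4^{M\lambda^2+1}e^{-|z|^2/3}\|u\|^2 .
$$
By the choice of $R$ and Lemma \ref{lm:mu},
$$
\int_{|z|>R\lambda}|W(u)|\le\tfrac12e^{-37\lambda^2}\|u\|^2\le\tfrac12Q_\lambda(u).
$$
Proposition \ref{pr:sweep}, applied to $F(z)=\lambda^2W(u)(\lambda z)$, now yields $P_{\lambda K}(u)\ge\frac12Q_\lambda(u)$. By Proposition \ref{pr:crit}, $\lambda K$ is a Flandrin set.
\end{proof}

\begin{example}
For $k\ge3$ and $0<\eps\le2e^{-c_0k}$, the body with gauge $1+\eps\cos k\theta$ is Flandrin at all scales. It has a rotational symmetry of order $k$ and is not a disc, so it is not an ellipse. For even $k$ it is centrally symmetric.
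\end{example}

\begin{remark}
By dominated convergence, the convex bodies that are Flandrin at all scales form a closed set in the Hausdorff metric. This set contains no polygon by Theorem \ref{thm:nec}, so it is nowhere dense. By Theorem \ref{thm:suff}, it is nevertheless infinite-dimensional.
\end{remark}

\section{Polygons}\label{sect:poly}

At a fixed scale, a Flandrin set need not be analytic. For polygons we can say how large it may be. We use Tur\'an's lemma in the form given by F.~Nazarov \cite{Na}. There is an absolute constant $C_1$ such that, for every sum $S(\eta)=\sum_{j=1}^na_je^{i\omega_j\eta}$ with real $\omega_j$ and all non-degenerate bounded intervals $J\subset I$,
\begin{equation}\label{eq:Turan}
\sup_I|S|\le\Big(\frac{C_1|I|}{|J|}\Big)^{n-1}\sup_J|S| .
\end{equation}

\begin{theorem}\label{thm:poly}
There are absolute constants $c_1,c_2>0$ such that, for every $N\ge3$:
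\begin{enumerate}
\item every regular $N$-gon of area at most $c_1N$ is a Flandrin set;
\item no convex $N$-gon of area greater than $c_2N$ is a Flandrin set.
\end{enumerate}
\end{theorem}

\begin{proof}
Let $K$ be the regular $N$-gon inscribed in the unit circle; it contains $D_{1/2}$. We show that $\lambda K$ is a Flandrin set for $\lambda^2\le N/M$, which gives the first claim with $c_1=\pi/(4M)$. We may assume that $\lambda\ge1$.

If $u\in{\cal H}(M\lambda^2)\subset{\cal H}(N)$, then $W(u)$ has only angular frequencies of modulus less than $N$. The angular frequencies of $\one_{K^c}$ are multiples of $N$. Hence, in computing $P_{\lambda K}(u)$, we may replace $\one_{K^c}$ by its average over rotations. This average is a non-decreasing function of $|z|$ that goes from $0$ to $1$ on the interval $[\frac12,1]$. So it is a probability mixture of the functions $\one_{D_r^c}$ with $\frac12\le r\le1$. By Example \ref{ex:disc}, $P_{\lambda K}(u)\ge Q_\lambda(u)$, and Proposition \ref{pr:crit} applies.

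\medskip

For the second claim, let $K$ be a convex $N$-gon that is a Flandrin set. After an area-preserving affine map, $D_\lambda\subset K\subset D_{2\lambda}$ for some $\lambda$. We must show that $\lambda^2=O(N)$, and we may assume that $\lambda\ge10$. Some vertex has exterior angle at least $2\pi/N$. We rotate $K$ so that this vertex lies on the $\xi$-axis. In what follows, $C$ denotes absolute constants, and
$$
\eps=e^{-\lambda^2/100},\qquad\eta\in J=[1.4\lambda,\,1.5\lambda],\qquad w=(0,\eta).
$$
For $m=(a,y)$ with $|a|\le1$, consider
$$
V(m)=\frac1\pi\int_Ke^{-|z-m|^2+2i\eta x}\,dz .
$$
The same integral over the whole plane has modulus $e^{-\eta^2}\le\eps$.

We claim that $|V(m)|\le2\eps$. If the distance from $m$ to $\partial K$ is at least $\lambda/10$, then the Gaussian has mass at most $\eps$ on $K$ or on $K^c$, and the claim follows. Otherwise $0.8\lambda\le|y|\le2.1\lambda$, so one of the points $m\pm w$ lies in $D_{0.8\lambda}$. The coherent state at this point has $P_K\le\eps^4$, and the other one has $P_K\le1$. By \eqref{eq:CS} and \eqref{eq:mid}, the integral over $K^c$ has modulus at most $\eps^2$, and the claim follows again.

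For $|y|\ge3\lambda$ we also have $|V(m)|\le e^{-(|y|-2\lambda)^2}$. Let $h(x)$ be the length of the vertical chord of $K$ over $x$. Integrating $V$ with respect to $y$, we obtain
\begin{equation}\label{eq:chord}
\Big|\int h(x)\,e^{-(x-a)^2+2i\eta x}\,dx\Big|\le C\lambda\eps,\qquad|a|\le1 .
\end{equation}

Fix a non-zero smooth function $\psi\ge0$ supported in $(-1,1)$, and set
$$
\Phi(x)=\int\psi(a)e^{-(x-a)^2}\,da>0,\qquad G(x)=\Phi(x)e^{2i\eta x}.
$$
Then
$$
G''(x)=\int(\psi''+4i\eta\psi'-4\eta^2\psi)(a)\,e^{-(x-a)^2+2i\eta x}\,da,
$$
and \eqref{eq:chord} gives $|\int hG''|\le C\lambda^3\eps$. For $|x|\ge\lambda/2$, the functions $G,G',G''$ are bounded by $C\lambda^2e^{-(|x|-1)^2}$. Since $0\le h\le4\lambda$, the integral of $hG''$ over $(-\lambda/2,\lambda/2)$ is also at most $C\lambda^3\eps$ in modulus.

The function $h$ is concave and piecewise linear on $[-\lambda,\lambda]$, so its slopes on $[-\lambda/2,\lambda/2]$ have modulus at most $8$. On $(-\lambda/2,\lambda/2)$ we have $-h''=\sum\beta_j\delta_{x_j}$, with at most $N$ terms and all $\beta_j>0$. Integrating by parts twice on this interval, we find that the sum
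$$
S(\eta)=\sum_j\beta_j\Phi(x_j)\,e^{2i\eta x_j}
$$
satisfies $|S(\eta)|\le C\lambda^3\eps$ for all $\eta\in J$.

One of the points $x_j$ is $0$. The corresponding jump of the slope is at least the exterior angle of the chosen vertex. All terms of $S(0)$ are positive, so $S(0)\ge2\pi\Phi(0)/N$. Applying \eqref{eq:Turan} with $I=[0,1.5\lambda]$, we get
$$
\frac{2\pi\Phi(0)}N\le C^N\lambda^3e^{-\lambda^2/100}.
$$
Hence $\lambda^2\le CN$. Since the area of $K$ is at most $4\pi\lambda^2$, the theorem is proved.
\end{proof}

\end{document}
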